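\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}{\mathbb{T}}
\newcommand{\proof}{\par\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill $\square$\par\medskip}
\allowdisplaybreaks

\title{\bf Transformation and determinant formulas\\ for Selberg integrals of Gasper type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito and Forrester evaluated an $n$-dimensional extension of Gasper's $q$-beta integral. It has six parameters subject to $a_1\cdots a_6t^{2n-2}=q$, and a free parameter $v$. We treat the whole sequence of balancing conditions $a_1\cdots a_{2s+2}t^{2n-m-2}=q$, at the elliptic level. For $s=2$ we transform the $n$-dimensional integral into an $m$-dimensional one, which extends a transformation of Rains by the free parameter $v$. For arbitrary $s$ we evaluate a determinant of such integrals, which extends the Ito--Noumi determinant formula to a chain of minors. Each result contains the Ito--Forrester formula as its smallest basic hypergeometric case.
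\end{abstract}

\section{Introduction}
\label{s1}
Let $p,q,t\in\mathbb{C}^*$ have modulus less than one. We write $(u)_\infty=(u;q)_\infty=\prod_{i\ge0}(1-q^iu)$, $\theta(u)=\theta(u;q)=(u)_\infty(q/u)_\infty$ and
\[
\Gamma(u)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/u}{1-p^iq^ju},\qquad
\gamma_i=\frac{\Gamma(t^{i+1})}{(p;p)_\infty(q;q)_\infty\Gamma(t)},
\]
so that
\begin{equation}
\label{basic}
\theta(qu)=-\theta(u)/u,\qquad \Gamma(pu)=\theta(u)\Gamma(u),\qquad \Gamma(u)\Gamma(pq/u)=1.
\end{equation}
Several arguments, or a double sign, indicate a product. The value $p=0$ is admitted as a limit, in which $\Gamma(u)\to1/(u)_\infty$ and $\Gamma(pu)\to(q/u)_\infty$. Integrals over the unit torus $\T^n$ are taken with respect to $\varpi(z)=\prod_i dz_i/(2\pi\sqrt{-1}z_i)$, and equal $1$ if $n=0$.

For $a=(a_1,\ldots,a_{2s+2})\in(\mathbb{C}^*)^{2s+2}$ put $A=a_1\cdots a_{2s+2}$, $B=a_{s+1}\cdots a_{2s+2}$ and
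\begin{equation}
\label{Psi}
\Psi_n(z;a)=\prod_{i=1}^n
\frac{\prod_{k\le s}\Gamma(a_kz_i^{\pm1})\prod_{k>s}\Gamma(a_kz_i,pa_k/z_i)}{\Gamma(z_i^2,p/z_i^2)}
\prod_{i<j}\frac{\Gamma(tz_i/z_j,tz_j/z_i,tz_iz_j,pt/z_iz_j)}{\Gamma(z_i/z_j,z_j/z_i,z_iz_j,p/z_iz_j)}.
\end{equation}
At $p=0$ this weight becomes
\begin{equation}
\label{Psi0}
\Psi^0_n(z;a)=\prod_{i=1}^n\bigg[\frac{1-z_i^2}{\prod_{k\le s}(a_kz_i^{\pm1})_\infty}
\prod_{k>s}\frac{(qz_i/a_k)_\infty}{(a_kz_i)_\infty}\bigg]
\prod_{i<j}(1-z_iz_j)\frac{(z_i/z_j,z_j/z_i,qz_iz_j/t)_\infty}{(tz_i/z_j,tz_j/z_i,tz_iz_j)_\infty}.
\end{equation}

Ito and Forrester \cite[Theorem 1.1]{IF} recently extended Gasper's form \cite{Ga} of the Askey--Roy integral to $n$ dimensions. For $s=2$ and $At^{2n-2}=q$ they evaluated the integral of $\Psi_n^0$ against a product of theta functions containing a free parameter $v$. Our purpose is to extend their theorem to the balancing conditions $At^{2n-m-2}=q$, to arbitrary $s$, and to $p\ne0$. The first result concerns $s=2$ and the integral
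\[
J_{n,m}(a;c,v)=\frac1{n!}\int_{\T^n}\Psi_n(z;a)\prod_{i=1}^n
\frac{\Gamma(cz_i^{\pm1})}{\Gamma(t^mcz_i^{\pm1})}\,
\theta(vz_i,\,t^{n-1}a_3a_4a_5a_6z_i/v)\,\varpi(z).
\]

\begin{thm}
\label{thmA}
Let $0\le m\le n$ be integers and $\tau^2=t^{n-m}$. Assume $|a_k|<1$ $(1\le k\le6)$, $|c|<|\tau|$, $|pq|<|t^m\tau c|$ and $a_1\cdots a_6t^{2n-m-2}=q$. Then for every $v\in\mathbb{C}^*$,
\begin{equation}
\label{eqA}
\begin{split}
J_{n,m}(a;c,v)&=J_{m,n}(\tau a;c/\tau,\tau v)\\
&\quad\times\prod_{i=0}^{n-m-1}\bigg[\gamma_{m+i}\,\theta(t^ia_1v,t^ia_2v)
\prod_{3\le k<l\le6}\theta(t^ia_ka_l)\prod_{1\le k<l\le6}\Gamma(t^ia_ka_l)\bigg].
\end{split}
\end{equation}
\end{thm}

Setting $p=0$ and then $c=0$ gives the following.

\begin{cor}
\label{corA}
With $m,n,\tau,a,v$ as in Theorem \ref{thmA},
\begin{align*}
&\frac1{n!}\int_{\T^n}\Psi^0_n(z;a)\prod_{i=1}^n\theta(t^{n-m-1}a_1a_2v/z_i,\,vz_i)\,\varpi(z)\\
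&\quad=\prod_{i=0}^{n-m-1}\frac{(t)_\infty\,\theta(t^ia_1v,t^ia_2v)\prod_{3\le k<l\le6}\theta(t^ia_ka_l)}
{(q,t^{m+i+1})_\infty\prod_{1\le k<l\le6}(t^ia_ka_l)_\infty}\\
&\qquad\times\frac1{m!}\int_{\T^m}\Psi^0_m(z;\tau a)\prod_{i=1}^m\theta(t^{-1}a_1a_2\tau v/z_i,\,\tau vz_i)\,\varpi(z).
\end{align*}
\end{cor}

The case $m=0$ is the theorem of Ito and Forrester. For $m=1$ the $n$-fold integral is reduced to a single integral, for $m=2$ to a double integral, and so on.

For arbitrary $s$ the quantity that factorizes is a determinant. Let $\mathbb{N}=\{0,1,\ldots\}$, let $Z_{s,n}=\{\mu\in\mathbb{N}^s\mid|\mu|=n\}$, and let $N_n=\#Z_{s,n}$, so that $N_{-1}=0$. For $y\in(\mathbb{C}^*)^s$ put
\[
\zeta_\mu(y;u)=(y_1,uy_1,\ldots,u^{\mu_1-1}y_1,\ \ldots,\ y_s,uy_s,\ldots,u^{\mu_s-1}y_s),\qquad
\zeta_\mu(y)=\zeta_\mu(y;t).
\]
Let $W$ be the group of permutations and inversions of the variables. Denote by $\mathcal{H}^{(p)}_{s-1,n}$ the space of $W$-invariant holomorphic functions on $(\mathbb{C}^*)^n$ which are multiplied by $(pz_i^2)^{1-s}$ under $z_i\to pz_i$. For generic $x\in(\mathbb{C}^*)^s$ it has a unique basis $E_\mu(x;z;p)$, $\mu\in Z_{s,n}$, with $E_\mu(x;\zeta_\nu(x);p)=\delta_{\mu\nu}$. Explicit formulas are given in \cite[\S2]{IN}; at $p=0$ these functions are Laurent polynomials. We also put
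\[
f_\nu(v;z)=\prod_{i=1}^n\prod_{k=1}^s\theta(t^{\nu_k}v_kz_i)\quad(\nu\in Z_{s,n}),\qquad
[u,w]=w\,\theta(u/w),\qquad e(u,w;p)=u^{-1}\theta(uw^{\pm1};p),
\]
and define the pairing
\begin{equation}
\label{pair}
\la\varphi,f\ra=\frac1{n!}\int_{\T^n}\varphi(z)f(z)\Psi_n(z;a)\prod_{i=1}^n\Gamma(cz_i^{\pm1},dz_i^{\pm1})\,\varpi(z),
\qquad d=\frac{pq}{t^{2n-2}Ac}.
\end{equation}
For a multi-index $\kappa$ with $|\kappa|<n$ we write $\bar\kappa=n-1-|\kappa|$. Unless stated otherwise, $\kappa$ lies in $\mathbb{N}^s$.

\begin{thm}
\label{thmB}
Let $s\ge2$ and $0\le m\le n$. Assume $|a_k|,|c|,|d|<1$, $x_s=c$ and $v_1\cdots v_s=B/t$. If $m<n$, assume also
\begin{equation}
\label{bal}
a_1\cdots a_{2s+2}\,t^{2n-m-2}=q.
\end{equation}
Let $\mu,\nu$ run over the elements of $Z_{s,n}$ whose last entry is at most $m$. Then, for otherwise generic parameters,
\begin{equation}
\label{eqB}
\begin{split}
&\det\big(\la E_\mu(x;z;p),f_\nu(v;z)\ra\big)_{\mu,\nu}\\
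&\qquad=\prod_{\substack{|\kappa|<n\\ \kappa_s\le m}}R_{\bar\kappa}X_\kappa\
\prod_{j=0}^{m-1}Q_j^{N_{n-j-1}-N_{n-m-1}}
\prod_{\lambda\in Z_{s,n-m-1}}\frac{P_\lambda}{\prod_{j=0}^m(t^jc)^{s-1}\gamma_{\lambda_s+j}},
\end{split}
\end{equation}
where
\begin{gather*}
R_i=\gamma_i^s\,\theta(t^{i+1})^{s-1}\prod_{s<k<l\le2s+2}\theta(t^ia_ka_l)\prod_{1\le k<l\le2s+2}\Gamma(t^ia_ka_l),\\
Q_i=\Gamma(t^icd)\prod_{k=1}^{2s+2}\Gamma(t^ia_kc,t^ia_kd),\qquad
X_\kappa=\prod_{1\le k<l\le s}\frac{[t^{\kappa_k}v_k,t^{\kappa_l}v_l]}{e(t^{\kappa_l}x_l,t^{\kappa_k}x_k;p)},\\
P_\lambda=\prod_{j=0}^m\frac{\prod_{k=1}^s\theta(t^{\lambda_k+j}a_kv_s)}{\theta(t^{\lambda_s+j+1})\prod_{k=1}^{s-1}[t^{\lambda_k}v_k,t^jv_s]}.
\end{gather*}
\end{thm}

For $m=n$ the $a_k$ obey no balancing condition. At the other extreme, $m=0$, the parameter $c$ drops out.

\begin{cor}
\label{corB}
Let $s\ge2$, $|a_k|<1$, $At^{2n-2}=q$ and $v_1\cdots v_s=B/t$. For generic $x\in(\mathbb{C}^*)^{s-1}$,
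\begin{align*}
&\det\bigg(\frac1{n!}\int_{\T^n}E_\mu(x;z;p)f_{(\nu,0)}(v;z)\Psi_n(z;a)\,\varpi(z)\bigg)_{\mu,\nu\in Z_{s-1,n}}\\
&\qquad=\prod_{\kappa\in\mathbb{N}^{s-1},\,|\kappa|<n}\bigg[
\frac{R_{\bar\kappa}\prod_{k=1}^s\theta(t^{\bar\kappa}a_kv_s)}{\gamma_{\bar\kappa}\,\theta(t^{\bar\kappa+1})}
\prod_{1\le k<l<s}\frac{[t^{\kappa_k}v_k,t^{\kappa_l}v_l]}{e(t^{\kappa_l}x_l,t^{\kappa_k}x_k;p)}\bigg].
\end{align*}
\end{cor}

For $s=2$ this matrix has size one and $E_\mu=1$. With $p=0$ and $v_2=v$ we again obtain the Ito--Forrester formula.

We now state the two closest results at the elliptic level, both of which are used in our proofs. For a list of parameters $u=(u_1,u_2,\ldots)$ let
\[
\Phi_n(z;u)=\prod_{i=1}^n\frac{\prod_k\Gamma(u_kz_i^{\pm1})}{\Gamma(z_i^{\pm2})}
\prod_{i<j}\frac{\Gamma(tz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})},\qquad
I_n(u)=\frac1{2^nn!}\int_{\T^n}\Phi_n(z;u)\varpi(z).
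\]

\begin{prop}{\rm(Rains \cite[\S9]{R1}, \cite[Theorem 1.1]{R2})}
\label{Rains}
Let $0\le m\le n$, $\tau^2=t^{n-m}$ and $u_1\cdots u_6t^{2n-m-2}=t^mu_7u_8=pq$. If $|u_1|,\ldots,|u_6|<1$ and $|u_7|,|u_8|<|\tau|$, then
\[
I_n(u_1,\ldots,u_8)=I_m(\tau u_1,\ldots,\tau u_6,u_7/\tau,u_8/\tau)
\prod_{i=0}^{n-m-1}\bigg[\gamma_{m+i}\prod_{1\le k<l\le6}\Gamma(t^iu_ku_l)\bigg].
\]
\end{prop}

In the language of \cite{R2} this is the reflection in the root $\frac12(1,1,1,1,1,1,-1,-1)$ of $E_8$, and for $m=0$ it is the elliptic Selberg integral. (The normalizing factor $\Gamma(t)^n$, which that case requires, is missing from the first display in the arXiv version of \cite{R2}.)

\begin{prop}{\rm(Ito--Noumi \cite[Theorem 1.1]{IN})}
\label{IN}
Let $|u_k|<1$ and $u_1\cdots u_{2s+4}t^{2n-2}=pq$. For generic $x,y\in(\mathbb{C}^*)^s$,
\begin{align*}
&\det\bigg(\frac1{2^nn!}\int_{\T^n}E_\mu(x;z;p)E_\nu(y;z;q)\Phi_n(z;u)\varpi(z)\bigg)_{\mu,\nu\in Z_{s,n}}\\
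&\qquad=\prod_{|\kappa|<n}\frac{\gamma_{\bar\kappa}^s\prod_{1\le k<l\le2s+4}\Gamma(t^{\bar\kappa}u_ku_l)}
{\prod_{1\le k<l\le s}e(t^{\kappa_k}x_k,t^{\kappa_l}x_l;p)\,e(t^{\kappa_k}y_k,t^{\kappa_l}y_l;q)}.
\end{align*}
\end{prop}

Here the binomial exponents of \cite{IN} have been rewritten as a product over $\kappa$.

Proposition \ref{Rains} amounts to the case $v=a_6$ of Theorem \ref{thmA}. Weights of the shape \eqref{Psi} arise when the $W$-symmetry of $\Phi_n$ is broken by means of \cite[Lemma 6.2]{R1}; see van de Bult and Rains \cite{BR} and van de Bult \cite{B}. The case $m=0$ of Theorem \ref{thmA} can be viewed in that way, and we do not claim it as new. The paper \cite{B} also contains transformations that change the dimension, under different balancing conditions. Their theta parameters factor out of each side separately. In \eqref{eqA} the same $v$ enters both integrals, and the integral on the right is a theta function of order $2m$ in $v$.

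The case $m=n$ of Theorem \ref{thmB} follows from Proposition \ref{IN} by a change of basis. For $m<n$ the theorem evaluates a proper minor of that matrix. In type $A$, Tarasov and Varchenko \cite{TV} computed determinants analogous to the cases $m=n$ and $m=0$ at $p=0$. Higher resonances were studied for the rational qKZ equation by Mukhin and Varchenko \cite{MV}, who described the kernel and image of the hypergeometric map. The map $\iota$ of Section \ref{s4} is modelled on the lowering operators in these two papers. To our knowledge Theorem \ref{thmA} for $0<m<n$ is new, and so is Theorem \ref{thmB} for $m<n$ and $(s,m)\ne(2,0)$, even when $p=0$.

The plan of the paper is the following. In Section \ref{s2} we prove Theorem \ref{thmA} by analytic continuation from a geometric sequence of values of $v$. Section \ref{s3} treats the case $m=n$ of Theorem \ref{thmB}. In Section \ref{s4} we reduce the remaining cases to Lemma \ref{key}, which integrates out $m+1$ of the variables. That lemma is proved in Section \ref{s5} by Aomoto's method. Appendix \ref{sA} contains an algebraic determinant identity.

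\section{Symmetrization and the proof of Theorem \ref{thmA}}
\label{s2}
For $s\ge1$ let $\Theta_n(V)$ be the space of symmetric holomorphic functions on $(\mathbb{C}^*)^n$ which are multiplied by $V^{-1}(-z_i)^{-s}$ under $z_i\to qz_i$. Write $b_k=a_{s+k}$ $(1\le k\le s+2)$ and $b=(b_1,\ldots,b_s)$. By \eqref{basic},
\begin{equation}
\label{h}
\Psi_n(z;a)=\Phi_n(z;a)h(z),\qquad
h(z)=\prod_{i=1}^n\frac{\prod_{k=1}^{s+2}\theta(b_k/z_i)}{\theta(z_i^{-2})}\prod_{i<j}\frac{\theta(t/z_iz_j)}{\theta(1/z_iz_j)}.
\end{equation}
Define
\[
Sf(z)=\sum_{\sigma\in\{\pm1\}^n}(fh)(z_1^{\sigma_1},\ldots,z_n^{\sigma_n}).
\]
In an integral over $\T^n$ whose other factors are $W$-invariant, $f\Psi_n$ may be replaced by $2^{-n}(Sf)\Phi_n$. We use the symbol $\theta(u)_j=\theta(u,tu,\ldots,t^{j-1}u)$.

\begin{lem}
\label{sym}
If $f\in\Theta_n(t^{n-1}B)$, then $Sf\in\mathcal{H}^{(q)}_{s-1,n}$. For $\lambda\in Z_{s,n}$, with $\lambda_{s+1}=\lambda_{s+2}=0$,
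\begin{equation}
\label{Sf}
Sf(\zeta_\lambda(b))=f(\zeta_\lambda(b)^{-1})\prod_{1\le k<l\le s+2}\theta(b_kb_l)_{\lambda_k+\lambda_l}.
\end{equation}
\end{lem}
\proof
The shift $z_i\to qz_i$ multiplies $h$ by $t^{n-1}Bq^3z_i^4(-qz_i)^{-s-2}$. It therefore multiplies $fh$, and hence every term of $Sf$, by $(qz_i^2)^{1-s}$. The sum is $W$-invariant and has at most simple poles, along $z_i^2\in q^{\mathbb{Z}}$ and $z_iz_j^{\pm1}\in q^{\mathbb{Z}}$. Each of these divisors is fixed pointwise by a reflection in $W\ltimes q^{\mathbb{Z}^n}$. That reflection multiplies $Sf$ by a function equal to $1$ on the divisor, which excludes a simple pole.

For \eqref{Sf} we may take $t$ and the $b_k$ generic. A term vanishes unless the coordinate $b_k$ is inverted, because of the factor $\theta(b_k/z_i)$. It also vanishes if $t^jb_k$ is inverted and $t^{j+1}b_k$ is not, because of the factor $\theta(t/z_iz_j)$. So only $\sigma=(-1,\ldots,-1)$ contributes. Finally, raising $\lambda_k$ by one adds the coordinate $u=t^{\lambda_k}b_k$ and multiplies $h(\zeta_\lambda(b)^{-1})$ by
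\[
\frac{\prod_l\theta(b_lu)}{\theta(u^2)}\prod_l\frac{\theta(t^{\lambda_l}b_lu)}{\theta(b_lu)}
=\prod_{l\ne k}\theta(t^{\lambda_k+\lambda_l}b_kb_l).
\]
Induction on $|\lambda|$ gives the product in \eqref{Sf}.
\qed

For $s=1$ the space $\mathcal{H}^{(q)}_{0,n}$ consists of constants, and we recover \cite[Lemma 6.2]{R1}:
\begin{equation}
\label{s=1}
S\prod_{i=1}^n\theta(t^{n-1}b_1b_2b_3z_i)=\prod_{1\le k<l\le3}\theta(b_kb_l)_n .
\end{equation}

\begin{lem}
\label{special}
Formula \eqref{eqA} holds for $v=a_6$ and $|p|$ sufficiently small, without the assumption $|a_6|<1$.
\end{lem}
\proof
For $v=a_6$ we have $\theta(vz_i)\Gamma(a_6z_i,pa_6/z_i)=\Gamma(pa_6z_i^{\pm1})$. Applying \eqref{s=1} with $(b_1,b_2,b_3)=(a_3,a_4,a_5)$ gives
\[
J_{n,m}(a;c,a_6)=I_n(a_1,\ldots,a_5,pa_6,c,pq/t^mc)\prod_{3\le k<l\le5}\theta(a_ka_l)_n .
\]
The same formula applies to $J_{m,n}(\tau a;c/\tau,\tau a_6)$. The two symmetric integrals are related by Proposition \ref{Rains}. It remains to use $\theta(u)_n=\theta(u)_{n-m}\theta(\tau^2u)_m$ and $\Gamma(pt^ia_ka_6)=\theta(t^ia_ka_6)\Gamma(t^ia_ka_6)$.
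\qed

To free the parameter $v$ we adapt Ismail's argument \cite{Is}. The elliptic gamma function is not meromorphic at the origin, so we apply the argument to each Taylor coefficient in $p$ separately. Write
\begin{equation}
\label{Gcirc}
\Gamma(u)=\frac{\Gamma^\circ(u)}{(u)_\infty},\qquad
\Gamma^\circ(u)=\prod_{i\ge1,\,j\ge0}\frac{1-p^iq^{j+1}/u}{1-p^iq^ju}.
\end{equation}
The Taylor coefficients in $p$ of $\Gamma^\circ(u)$ and of $1/\Gamma^\circ(u)$ are Laurent polynomials in $u$. For $u$ in a compact subset of $\mathbb{C}^*$ the series converge uniformly when $|p|$ is small.

\medskip\noindent{\em Proof of Theorem \ref{thmA}.}
Both sides of \eqref{eqA} are holomorphic in the disc $|p|<\min(1,|t^m\tau c/q|)$. Let $\Delta$ be the coefficient of a fixed power of $p$ in their difference. By \eqref{Gcirc}, $\Delta$ is obtained from the difference at $p=0$ by inserting a Laurent polynomial in $z,a,c$ into each of the two integrals. We must show that $\Delta=0$.

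In the integrands and in the prefactor make the substitution
\begin{equation}
\label{scale}
(z_i,a_1,a_2,a_6,c)\to\varepsilon\,(z_i,a_1,a_2,a_6,c),\qquad
(a_3,a_4,a_5,v)\to\varepsilon^{-1}(a_3,a_4,a_5,v),
\end{equation}
keeping the unit tori as cycles. This substitution, used for degenerations in \cite{IF}, preserves the balancing condition. The result depends only on $\eta=\varepsilon^2$; call it $\Delta(\eta,v)$. The inserted factors become Laurent polynomials in $z,a,c,\eta$. Apart from these, the $n$-dimensional integrand is
\begin{equation}
\label{scaled}
\begin{split}
&\prod_{i=1}^n\bigg[\frac{(1-\eta z_i^2)\,\theta(vz_i,t^{n-1}Bz_i/v)\,(qz_i/a_6,t^mc/z_i,\eta t^mcz_i)_\infty}
{(a_1/z_i,a_2/z_i,c/z_i,\eta a_1z_i,\eta a_2z_i,\eta a_6z_i,\eta cz_i)_\infty}
\prod_{k=3}^5\frac{(\eta qz_i/a_k)_\infty}{(a_kz_i)_\infty}\bigg]\\
&\qquad\times\prod_{i<j}(1-\eta z_iz_j)\frac{(z_i/z_j,z_j/z_i,\eta qz_iz_j/t)_\infty}{(tz_i/z_j,tz_j/z_i,\eta tz_iz_j)_\infty}.
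\end{split}
\end{equation}
The $m$-dimensional integrand is the same with $(n,m,a,c,v)\to(m,n,\tau a,c/\tau,\tau v)$. Up to a constant the prefactor is
\begin{equation}
\label{pref}
\prod_{i=0}^{n-m-1}\bigg[\frac{\theta(t^ia_1v,t^ia_2v)\prod_{3\le k<l\le5}(\eta q/t^ia_ka_l)_\infty}
{(\eta t^ia_1a_2,\eta t^ia_1a_6,\eta t^ia_2a_6)_\infty}
\prod_{k=3}^5\frac{(q/t^ia_ka_6)_\infty}{(t^ia_1a_k,t^ia_2a_k)_\infty}\bigg].
\end{equation}
We use three properties of $\Delta(\eta,v)$.

(i) It is meromorphic in $\eta$ near the closed unit disc, with no pole except possibly $\eta=0$. This is visible from \eqref{scaled} and \eqref{pref}.

(ii) It satisfies $\Delta(\eta,qv)=(t^{n-1}B/qv^2)^n\Delta(\eta,v)$. Indeed, under $v\to qv$ the two integrals acquire the $n$th and the $m$th power of $t^{n-1}B/qv^2$. The prefactor acquires the $(n-m)$th power of $1/(t^{n-m-1}a_1a_2v^2)$, which is the same quantity by the balancing condition.

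(iii) It vanishes when $v=\eta a_6$ and $0<|\eta|\le1$. To see this, fix $\eta$ and $c$, and regard $a_6$ as a function of $a_1,\ldots,a_5$. At $v=\eta a_6$ the denominators $(\eta a_6z_i)_\infty$, $(\eta\tau a_6z_i)_\infty$ and $(\eta t^ia_la_6)_\infty$ $(l=1,2)$ cancel against theta functions. Hence $\Delta(\eta,\eta a_6)$ is holomorphic on the connected domain $0<|a_1|,\ldots,|a_5|<1$, and we may assume $|a_3|,|a_4|,|a_5|<|\varepsilon|$. The integrands are then holomorphic near each of the tori $|z_1|=|z_2|=\cdots=\rho$ with $1\le\rho\le1/|\varepsilon|$, so the cycles may be dilated to $\rho=1/|\varepsilon|$. In the variables $\varepsilon z_i$ we obtain the original coefficient $\Delta$, at the parameters on the right of \eqref{scale}. These satisfy $\varepsilon^{-1}v=\varepsilon a_6$, so the coefficient vanishes by Lemma \ref{special}.

Now fix $a,c,v$ as in the theorem. By (ii) and (iii), $\Delta(\eta,v)$ vanishes at $\eta=q^jv/a_6$ for all large $j$. These points accumulate at $0$, so by (i) it vanishes identically. Taking $\eta=1$ completes the proof.
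\qed

\section{Theta functions of type $A$ and the full determinant}
\label{s3}
We shall repeatedly use the following bijection. For fixed $l$, the pairs $(\lambda,j)$ with $\lambda\in Z_{s,n}$ and $0\le j<\lambda_l$ correspond to the $\kappa$ with $|\kappa|<n$ by
\begin{equation}
\label{bij}
\kappa_l=j,\qquad \kappa_k=\lambda_k\quad(k\ne l),\qquad\mbox{so that}\quad\bar\kappa=\lambda_l-1-j.
\end{equation}

\begin{lem}
\label{typeA}
Put $V=t^nv_1\cdots v_s$. For $u\in\mathbb{C}^*$ and $y\in(\mathbb{C}^*)^s$,
\begin{equation}
\label{detf}
\begin{split}
&\det\big(f_\nu(v;\zeta_\lambda(y;u))\big)_{\lambda,\nu\in Z_{s,n}}\\
&\qquad=\prod_{|\kappa|<n}\Big[\theta(t^{\bar\kappa+1})^{s-1}\theta(u^{|\kappa|}Vy_1\cdots y_s)
\prod_{k<l}[t^{\kappa_k}v_k,t^{\kappa_l}v_l]\,[u^{\kappa_k}y_k,u^{\kappa_l}y_l]\Big].
\end{split}
\end{equation}
In particular, for generic $t$ and generic ratios $v_k/v_l$, the $f_\nu(v;z)$ form a basis of $\Theta_n(V)$.
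\end{lem}
\proof
The space $\Theta_1(V)$ has dimension $s$. By the classical Frobenius determinant formula it has a basis $\vartheta_1,\ldots,\vartheta_s$ with
\[
\det(\vartheta_j(y_k))=\theta(Vy_1\cdots y_s)\prod_{k<l}[y_k,y_l].
\]
The space $\Theta_n(V)$ is its $n$th symmetric power. It has the basis $M_\mu$, $\mu\in Z_{s,n}$, defined by $\prod_i\sum_k\xi_k\vartheta_k(z_i)=\sum_\mu\xi^\mu M_\mu(z)$, and it contains each $f_\nu$. Apply Lemma \ref{compound} to the linear forms $L_{k,j}=\sum_l\xi_l\vartheta_l(u^jy_k)$. This shows that the left side of \eqref{detf} equals
\[
\delta\prod_{|\kappa|<n}\Big[\theta(u^{|\kappa|}Vy_1\cdots y_s)\prod_{k<l}[u^{\kappa_k}y_k,u^{\kappa_l}y_l]\Big],
\]
with $\delta$ independent of $u$ and $y$.

To find $\delta$ take $u=1/t$ and $y_k=1/v_k$. The entries become $\prod_{k,l}\prod_{j<\lambda_l}\theta(t^{\nu_k-j}v_k/v_l)$, which is zero if $\nu_k<\lambda_k$ for some $k$. So the matrix is diagonal, and by \eqref{bij} its determinant is
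\[
\prod_{|\kappa|<n}\Big[\theta(t^{\bar\kappa+1})^s\prod_{k\ne l}\theta(t^{\kappa_k-\kappa_l}v_k/v_l)\Big].
\]
Since $\theta(w/w',w'/w)=[w,w']\,[1/w,1/w']$, this gives the value of $\delta$ asserted in \eqref{detf}.
\qed

\begin{prop}
\label{full}
Let $|a_k|,|c|,|d|<1$ and $v_1\cdots v_s=B/t$, and let $x$ be generic. Then
\[
D:=\det\big(\la E_\mu(x;z;p),f_\nu(v;z)\ra\big)_{\mu,\nu\in Z_{s,n}}
=\prod_{|\kappa|<n}R_{\bar\kappa}Q_{\bar\kappa}X_\kappa .
\]
\end{prop}
\proof
By continuity we may take $b$ generic. We have $f_\nu\in\Theta_n(t^{n-1}B)$, so Lemma \ref{sym} gives
\[
Sf_\nu=\sum_\lambda Sf_\nu(\zeta_\lambda(b))\,E_\lambda(b;z;q).
\]
Thus $D$ is the determinant of Proposition \ref{IN}, with parameters $(a,c,d)$ and $y=b$, multiplied by $\det(Sf_\nu(\zeta_\lambda(b)))$.

We compute the latter from \eqref{Sf}, and from \eqref{detf} with $u=1/t$ and $y_k=1/b_k$. For distinct $k,l\le s$, the bijection \eqref{bij} gives
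\[
\prod_\lambda\theta(w)_{\lambda_k}=\prod_{|\kappa|<n}\theta(t^{\bar\kappa}w),\qquad
\prod_\lambda\theta(w)_{\lambda_k+\lambda_l}=\prod_{|\kappa|<n}\theta(t^{\bar\kappa}w,\,t^{\kappa_k+\kappa_l}w).
\]
The factor $\theta(u^{|\kappa|}Vy_1\cdots y_s)$ becomes $\theta(t^{\bar\kappa}b_{s+1}b_{s+2})$, and $[1/w,1/w']\,\theta(ww')=-e(w,w';q)$. Therefore $\det(Sf_\nu(\zeta_\lambda(b)))$ equals
\[
\prod_{|\kappa|<n}\Big[\theta(t^{\bar\kappa+1})^{s-1}\prod_{k<l\le s+2}\theta(t^{\bar\kappa}b_kb_l)
\prod_{k<l\le s}\big(-[t^{\kappa_k}v_k,t^{\kappa_l}v_l]\,e(t^{\kappa_k}b_k,t^{\kappa_l}b_l;q)\big)\Big].
\]
The factors $e(\cdot,\cdot\,;q)$ cancel those in Proposition \ref{IN}. The signs are absorbed by interchanging the arguments of $e(\cdot,\cdot\,;p)$.
\qed

This proves Theorem \ref{thmB} for $m=n$.

\section{Block decomposition and steps to prove Theorem \ref{thmB}}
\label{s4}
From now on $m<n$ and \eqref{bal} holds. Put $r=m+1$ and $n'=n-r$, so that
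\begin{equation}
\label{res}
At^{n+n'-1}=q,\qquad t^{r-1}cd=p.
\end{equation}
Let $\la\,,\,\ra'$ be the pairing \eqref{pair} with $(n,c,d)$ replaced by $(n',t^rc,t^rd)$; this is consistent with the formula for $d$. Write $\epsilon_s=(0,\ldots,0,1)$.

For $g\in\Theta_{n'}(t^{n'-1}B)$ define
\begin{equation}
\label{iota}
\iota g(z)=\sum_{\substack{I\subset\{1,\ldots,n\}\\|I|=r}}g\big((z_j)_{j\notin I}\big)
\prod_{i\in I}\bigg[z_i^{s-1}\prod_{k=1}^s\theta(a_k/z_i)\prod_{j\notin I}\frac{\theta(tz_j/z_i)}{\theta(z_j/z_i)}\bigg].
\end{equation}

\begin{lem}
The function $\iota g$ belongs to $\Theta_n(t^{n-1}B)$.
\end{lem}
\proof
Under $z_i\to qz_i$ a term is multiplied by $q^{-1}t^{n'}a_1\cdots a_s(-z_i)^{-s}$ if $i\in I$, and by $t^{-r}(t^{n'-1}B)^{-1}(-z_i)^{-s}$ if $i\notin I$. By \eqref{res} both factors equal $(t^{n-1}B)^{-1}(-z_i)^{-s}$. The sum is symmetric, so its simple poles at $z_i=z_j$ cancel. Those at $z_i\in q^{\mathbb{Z}}z_j$ then cancel by quasi-periodicity.
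\qed

The next lemma is the main analytic step. Its proof occupies Section \ref{s5}.

\begin{lem}
\label{key}
For $\varphi\in\mathcal{H}^{(p)}_{s-1,n}$ put $\varphi'(z_1,\ldots,z_{n'})=\varphi(c,tc,\ldots,t^{r-1}c,z_1,\ldots,z_{n'})$. Then for all $g\in\Theta_{n'}(t^{n'-1}B)$,
\[
\la\varphi,\iota g\ra=\Lambda\,\la\varphi',g\ra',\qquad \Lambda=\prod_{j=0}^{r-1}(t^jc)^{s-1}\gamma_jQ_j .
\]
\end{lem}

For $\lambda\in Z_{s,n'}$ the function $f_\lambda(v;\cdot)$ of $n'$ variables lies in $\Theta_{n'}(t^{n'-1}B)$. By Lemma \ref{typeA} we may expand
\begin{equation}
\label{expand}
\iota f_\lambda(v;\cdot)=\sum_{\nu\in Z_{s,n}}C_{\nu,\lambda}f_\nu(v;\cdot).
\end{equation}
Let $C$ be the square matrix $(C_{\mu+r\epsilon_s,\lambda})_{\mu,\lambda\in Z_{s,n'}}$.

\begin{lem}
\label{detC}
We have
\[
\det C=\prod_{\lambda\in Z_{s,n'}}P_\lambda\prod_{|\kappa|<n'}\bigg[\frac{\theta(t^{n-|\kappa|})}{\theta(t^{n'-|\kappa|})}
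\prod_{k<s}\frac{[t^{\kappa_k}v_k,t^{\kappa_s}v_s]}{[t^{\kappa_k}v_k,t^{\kappa_s+r}v_s]}\bigg].
\]
\end{lem}
\proof
Let $\omega=(1/v_s,1/tv_s,\ldots,1/t^{r-1}v_s)$, and let $\xi_\sigma=\zeta_\sigma(a_1,\ldots,a_s)$ for $\sigma\in Z_{s,n'}$. We evaluate \eqref{expand} at the points $(\omega,\xi_\sigma)$.

Consider a term of \eqref{iota} in which $I$ meets one of the strings $a_k,ta_k,\ldots$, and take the first member $z_i$ of that string with $i\in I$. Either $z_i=a_k$, or $z_i=tz_j$ with $j\notin I$. In both cases the term vanishes. Only the term in which $I$ indexes $\omega$ remains, and its product telescopes to give
\begin{equation}
\label{left}
\iota g(\omega,\xi_\sigma)=g(\xi_\sigma)\prod_{j=0}^{r-1}\Big[(t^jv_s)^{1-s}\prod_{k=1}^s\theta(t^{\sigma_k+j}a_kv_s)\Big].
\end{equation}
On the right of \eqref{expand}, $f_\nu(v;\omega,\cdot)=0$ if $\nu_s<r$. With $\tilde v=(v_1,\ldots,v_{s-1},t^rv_s)$, the other functions give
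\begin{equation}
\label{right}
f_{\mu+r\epsilon_s}(v;\omega,\xi_\sigma)=f_\mu(\tilde v;\xi_\sigma)
\prod_{j=0}^{r-1}\Big[\theta(t^{\mu_s+r-j})\prod_{k<s}\theta(t^{\mu_k-j}v_k/v_s)\Big].
\end{equation}
For $\sigma=\mu=\lambda$, the product in \eqref{left} divided by the product in \eqref{right} is $P_\lambda$. Taking determinants, we find
\[
\det C=\frac{\det(f_\lambda(v;\xi_\sigma))}{\det(f_\lambda(\tilde v;\xi_\sigma))}\prod_\lambda P_\lambda .
\]
Both determinants are given by \eqref{detf} in dimension $n'$, with $u=t$ and $y_k=a_k$. By \eqref{res}, the factor $\theta(u^{|\kappa|}Vy_1\cdots y_s)$ is $\theta(t^{|\kappa|+n'-1}A)=\theta(t^{n-|\kappa|})$ in the numerator, and $\theta(t^{|\kappa|+n-1}A)=\theta(t^{n'-|\kappa|})$ in the denominator. The only other factors that differ are the brackets containing $v_s$.
\qed

\noindent{\em Proof of Theorem \ref{thmB}.}
Let $D_m$ be the left side of \eqref{eqB}, and put $\tilde x=(x_1,\ldots,x_{s-1},t^rc)$. Since $x_s=c$, the interpolation property gives
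\[
E_\mu(x;\cdot\,;p)'=0\quad(\mu_s<r),\qquad E_{\mu+r\epsilon_s}(x;\cdot\,;p)'=E_\mu(\tilde x;\cdot\,;p)\quad(\mu\in Z_{s,n'}).
\]
In the matrix of Proposition \ref{full}, replace each $f_{\lambda+r\epsilon_s}$ by $\iota f_\lambda$. This multiplies the determinant by $\det C$. By Lemma \ref{key} the new matrix is block triangular, whence
\begin{equation}
\label{block}
D\det C=D_m\,\Lambda^{N_{n'}}D',\qquad
D'=\det\big(\la E_\mu(\tilde x;\cdot\,;p),f_\lambda(v;\cdot)\ra'\big)_{\mu,\lambda\in Z_{s,n'}}.
\end{equation}
Proposition \ref{full} also evaluates $D'$. Because $t^rcd=pt$, the factor $Q_i$ is replaced there by
\[
Q_{i+r}\frac{\Gamma(pt^{i+r+1})}{\Gamma(pt^{i+1})}=Q_{i+r}\frac{\gamma_{i+r}\,\theta(t^{i+r+1})}{\gamma_i\,\theta(t^{i+1})}.
\]
Combining this with Lemma \ref{detC}, and shifting $\kappa$ by $r\epsilon_s$, we get
\[
\frac{D'}{\det C}=\prod_{\lambda\in Z_{s,n'}}P_\lambda^{-1}
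\prod_{\substack{|\kappa|<n\\ \kappa_s\ge r}}R_{\bar\kappa}X_\kappa\
\prod_{i=0}^{n'-1}\Big(Q_{i+r}\frac{\gamma_{i+r}}{\gamma_i}\Big)^{N_{n'-i-1}}.
\]
Insert this into \eqref{block} and solve for $D_m$. The factors $R_{\bar\kappa}X_\kappa$ with $\kappa_s\ge r$ and the $Q_j$ with $j\ge r$ cancel. For $j\le m$ the exponent of $Q_j$ is $N_{n-j-1}-N_{n'}$, which is zero at $j=m$. Finally, exactly $N_{n'-i-1}$ elements $\lambda\in Z_{s,n'}$ have $\lambda_s>i$, so
\[
\prod_{j=0}^m\gamma_j^{N_{n'}}\prod_{i=0}^{n'-1}\Big(\frac{\gamma_{i+r}}{\gamma_i}\Big)^{N_{n'-i-1}}
=\prod_{\lambda\in Z_{s,n'}}\prod_{j=0}^m\gamma_{\lambda_s+j}.
\]
This yields \eqref{eqB}.
\qed

\noindent{\em Proof of Corollary \ref{corB}.}
Take $m=0$ and a generic $c$ with $|p|<|c|<1$. Then $d=p/c$ and $\Gamma(cz^{\pm1},dz^{\pm1})=1/(c\,e(c,z;p))$. The interpolation property shows that
\[
E_{(\mu,0)}((x,c);z;p)=E_\mu(x;z;p)\frac{\prod_{i=1}^ne(c,z_i;p)}{\prod_{k<s}\prod_{j<\mu_k}e(c,t^jx_k;p)}.
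\]
So the required matrix arises from that of \eqref{eqB} on multiplying row $\mu$ by $\prod_{k<s}\prod_{j<\mu_k}c\,e(c,t^jx_k;p)$. By \eqref{bij}, these multipliers cancel all factors containing $c$ in \eqref{eqB}. Writing $\lambda=(\kappa,\bar\kappa)$ with $\kappa\in\mathbb{N}^{s-1}$, we see that the brackets containing $v_s$ cancel too. By symmetry, $\lambda_k$ may be replaced by $\lambda_s$ in $\prod_\lambda\theta(t^{\lambda_k}a_kv_s)$, which gives the stated form.
\qed

\section{Aomoto's method and the proof of Lemma \ref{key}}
\label{s5}
We first consider the weights \eqref{Psi} and \eqref{Psi0} with $s=0$, in $r$ variables and with two parameters $\alpha,\beta$ satisfying $t^{r-1}\alpha\beta=1$. We show that integration against them is a multiple of evaluation at the point $\zeta=(\alpha,t\alpha,\ldots,t^{r-1}\alpha)$. This is akin to the collapse of the Koornwinder measure to a finite one \cite{DS}. The proof uses Aomoto's integration by parts \cite{Ao}, in the form employed in \cite[\S4]{IF}.

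\begin{lem}
\label{delta0}
Let $t^{r-1}\alpha\beta=1$ and $0<\rho<\min(1,1/|\alpha|,1/|\beta|)$. For every $W$-invariant Laurent polynomial $K(y_1,\ldots,y_r)$,
\begin{equation}
\label{eqdelta0}
\frac1{r!}\int_{\rho\T^r}K(y)\Psi^0_r(y;\alpha,\beta)\varpi(y)=K(\zeta)\prod_{j=0}^{r-1}\frac{(t,qt^j)_\infty}{(q,t^{j+1})_\infty}.
\end{equation}
\end{lem}
\proof
The integral is independent of $\rho$. For $K=1$ let $\rho\to0$. The integrand tends to $\prod_{i\ne j}(y_i/y_j)_\infty/(ty_i/y_j)_\infty$, and \eqref{eqdelta0} becomes the constant term identity of type $A_{r-1}$ \cite[VI.9, Example 1]{Ma}.

For the general case put
\[
F_i^+(y)=\frac{(1-\alpha y_i)(1-\beta y_i)}{1-y_i^2}\prod_{j\ne i}\frac{(1-ty_iy_j)(1-ty_i/y_j)}{(1-y_iy_j)(1-y_i/y_j)},
\qquad F_i^-(y)=F_i^+(y^{-1}).
\]
Let $y_{\hat\imath}$ denote $y$ with $y_i$ omitted. Using $t^{r-1}\alpha\beta=1$ we find
\[
F_i^-\Psi_r^0=-\Psi^0_{r-1}(y_{\hat\imath};\alpha,\beta)\frac{(y_i/\alpha,y_i/\beta)_\infty}{(\alpha y_i,\beta y_i)_\infty}
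\prod_{j\ne i}\frac{(y_iy_j/t,\,y_i/y_j,\,qy_j/y_i)_\infty}{(ty_iy_j,\,ty_i/y_j,\,qty_j/y_i)_\infty}.
\]
This function has no pole in $|q|\rho\le|y_i|\le\rho$ when the other variables have modulus $\rho$. The shift $y_i\to qy_i$ turns it into $-F_i^+\Psi_r^0$.

Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_r\ge0)$ be a partition with $l=\lambda_1>0$. Let $M$ be the orbit sum of the monomial with exponents $(\lambda_2,\ldots,\lambda_r)$ in $r-1$ variables, and set
\[
H_\lambda(y)=\sum_{i=1}^r\Big[(y_i^l+q^ly_i^{-l})F_i^-(y)+(q^ly_i^l+y_i^{-l})F_i^+(y)\Big]M(y_{\hat\imath}).
\]
By Cauchy's theorem each summand integrates to zero against $\Psi_r^0$. The sum is $W$-invariant and has at most simple poles, along the fixed divisors of reflections, so it is a Laurent polynomial. At $y=\zeta$ the numerator of every $F_i^\pm$ vanishes. Hence $H_\lambda(\zeta)=0$ for generic $\alpha$, and for all $\alpha$ by continuity. Thus \eqref{eqdelta0} holds for $K=H_\lambda$.

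In the region $|y_1|\gg\cdots\gg|y_r|\gg1$ we have $F_i^-\to t^{i-1}$ and $F_i^+\to-t^{r-i}$. If exactly $k$ parts of $\lambda$ equal $l$, the lexicographically leading term of $H_\lambda$ is therefore $y^\lambda$, with coefficient
\[
\sum_{i=1}^k(t^{i-1}-q^lt^{r-i})=(1-q^lt^{r-k})\frac{1-t^k}{1-t}\ne0.
\]
Consequently $1$ and the $H_\lambda$ span all $W$-invariant Laurent polynomials.
\qed

\begin{lem}
\label{delta}
Let $|c|,|d|<1$ and $t^{r-1}cd=p$, and put
\[
\Omega(w)=\prod_{i=1}^r\frac{\Gamma(cw_i^{\pm1},dw_i^{\pm1})}{\Gamma(w_i^2,p/w_i^2)}
\prod_{i<j}\frac{\Gamma(tw_i/w_j,tw_j/w_i,tw_iw_j,pt/w_iw_j)}{\Gamma(w_i/w_j,w_j/w_i,w_iw_j,p/w_iw_j)}.
\]
Let $K(w)$ be holomorphic near the polyannulus $|p|\le|w_i|\le1$, symmetric, and invariant under each $w_i\to p/w_i$. Then
\[
\frac1{r!}\int_{\T^r}K(w)\Omega(w)\varpi(w)=K(c,tc,\ldots,t^{r-1}c)\prod_{j=0}^{r-1}\gamma_j\Gamma(t^jcd).
\]
\end{lem}
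\proof
Put $y_i=\sqrt p/w_i$, $\alpha=c/\sqrt p$, $\beta=d/\sqrt p$ and $\rho=|p|^{1/2}$. Then
\[
\Omega(w)=\Psi_r(y;\alpha,\beta)=\Psi_r^0(y;\alpha,\beta)\Phi^\circ(y),
\]
where $\Phi^\circ$ is $\Phi_r(y;\alpha,\beta)$ with $\Gamma$ replaced by the function $\Gamma^\circ$ of \eqref{Gcirc}. Now $\Gamma^\circ(u)$ is holomorphic for $0<|u|<1/|p|$, and $1/\Gamma^\circ(u)$ is holomorphic for $|u|>|pq|$. So $K\Phi^\circ$ is a $W$-invariant function of $y$, holomorphic near $\rho\le|y_i|\le1/\rho$. This polyannulus contains $\zeta$, since $|c|,|d|<1$. The Laurent series of $K\Phi^\circ$ converges uniformly on it, so \eqref{eqdelta0} applies to $K\Phi^\circ$.

It remains to compute the constant. At $y=\zeta$ the products telescope. The factors with arguments $\alpha y_i$, $\beta y_i$, $y_i^2$, $y_iy_j$, $ty_iy_j$ contribute $\prod_{j=0}^{r-1}\Gamma^\circ(t^{-j})$, and so do their counterparts with $y$ inverted. The factors depending on the ratios $y_i/y_j$ contribute $\prod_{j=0}^{r-1}\Gamma^\circ(t^{j+1},1)/\Gamma^\circ(t,t^{-j})$. Thus
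\[
\Phi^\circ(\zeta)=\prod_{j=0}^{r-1}\frac{\Gamma^\circ(1,t^{j+1},t^{-j})}{\Gamma^\circ(t)}.
\]
We conclude by using $\Gamma^\circ(1)=1/(p;p)_\infty$ and $(qt^j)_\infty\Gamma^\circ(t^{-j})=\Gamma(pt^{-j})=\Gamma(t^{r-1-j}cd)$.
\qed

\noindent{\em Proof of Lemma \ref{key}.}
The poles on $\T^n$ of each term in \eqref{iota} are cancelled by zeros of $\Psi_n$. By symmetry the $\binom nr$ terms contribute equally to $\la\varphi,\iota g\ra$. Call the variables indexed by $I$ $w_1,\ldots,w_r$, and the others $z_1,\ldots,z_{n'}$. Absorbing the theta functions of \eqref{iota} by $\theta(u)\Gamma(u)=\Gamma(pu)$, we obtain
\[
\la\varphi,\iota g\ra=\frac1{n'!}\int_{\T^{n'}}\bigg(\frac1{r!}\int_{\T^r}K(w;z)\Omega(w)\varpi(w)\bigg)
g(z)\Psi_{n'}(z;a)\prod_{j=1}^{n'}\Gamma(cz_j^{\pm1},dz_j^{\pm1})\,\varpi(z),
\]
where
\[
K(w;z)=\varphi(w,z)\prod_{i=1}^r\bigg[w_i^{s-1}\prod_{k=1}^{2s+2}\Gamma(a_kw_i,pa_k/w_i)
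\prod_{j=1}^{n'}\frac{\Gamma(tw_iz_j^{\pm1},\,ptz_j^{\pm1}/w_i)}{\Gamma(w_iz_j^{\pm1},\,pz_j^{\pm1}/w_i)}\bigg].
\]
Since $\varphi\in\mathcal{H}^{(p)}_{s-1,n}$, the product $w_i^{s-1}\varphi$ is invariant under $w_i\to p/w_i$, and hence so is $K$. Moreover $\Gamma(u)$ is holomorphic for $0<|u|<1$, and $1/\Gamma(u)$ for $|u|>|pq|$. So for $z\in\T^{n'}$ the function $K$ is holomorphic near $|p|\le|w_i|\le1$, and Lemma \ref{delta} evaluates the inner integral.

At $w=(c,tc,\ldots,t^{r-1}c)$ the numbers $p/w_i$ run through $d,td,\ldots,t^{r-1}d$. The product over $i$ telescopes, and the inner integral equals
\[
\Lambda\,\varphi'(z)\prod_{j=1}^{n'}\frac{\Gamma(t^rcz_j^{\pm1},t^rdz_j^{\pm1})}{\Gamma(cz_j^{\pm1},dz_j^{\pm1})}.
\]
The remaining integral is therefore $\Lambda\la\varphi',g\ra'$.
\qed

This completes the proof of Theorem \ref{thmB}.

\appendix
\section{A compound determinant}
\label{sA}
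The following identity, used in Lemma \ref{typeA}, is a close relative of the compound determinant of Ishikawa, Ito and Okada \cite{IIO}. We include its short proof.

\begin{lem}
\label{compound}
Let $L_{k,j}$ $(1\le k\le s,\ 0\le j<n)$ be linear forms in $\xi_1,\ldots,\xi_s$. Put $\Pi_\lambda=\prod_k\prod_{j<\lambda_k}L_{k,j}$, and let $\Pi_{\lambda,\mu}$ be the coefficient of $\xi^\mu$ in $\Pi_\lambda$. Then
\[
\det(\Pi_{\lambda,\mu})_{\lambda,\mu\in Z_{s,n}}=\prod_{|\kappa|<n}\det(L_{1,\kappa_1},\ldots,L_{s,\kappa_s}).
\]
\end{lem}
\proof
Treat the coefficients of the $L_{k,j}$ as indeterminates. Suppose that the factor indexed by $\kappa$ vanishes. Then the forms $L_{k,\kappa_k}$ have a common nontrivial zero. The forms $\Pi_\lambda/\Pi_\kappa$, for $\lambda\in Z_{s,n}$ with $\lambda\ge\kappa$ componentwise, have degree $n-|\kappa|\ge1$ and all vanish at that zero. Their number equals the dimension of the space of forms of this degree, so they are linearly dependent and the left side vanishes.

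The factors on the right are pairwise non-proportional irreducible polynomials, so their product divides the left side. Both sides have degree $n\binom{n+s-1}{s-1}=s\binom{n+s-1}{s}$, and both equal $1$ when $L_{k,j}=\xi_k$.
\qed

\end{document}
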